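\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\H{{\mathcal H}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Re{\operatorname{Re}}

\title{On closed algebras of hypercyclic vectors for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayart, Costa J\'unior and Papathanasiou asked whether some convolution operator $\phi(D)$ on the space of entire functions has a closed algebra of hypercyclic vectors. We answer this question affirmatively. For instance, if $Tf(z)=f'(z+a)$ with $a\neq0$, then there is an entire $f$ such that $g\circ f$ is frequently hypercyclic for $T$ for every non-constant entire $g$. For symbols $\phi$ of completely regular growth we determine, apart from two borderline cases, exactly when such algebras exist. The answer depends on the position of the indicator diagram of $\phi$ and on one numerical threshold.
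\end{abstract}

{\small\noindent{\bf MSC:} 47A16, 30D15

\noindent{\bf Keywords:} Hypercyclic algebras, Convolution operators, Entire functions, Frequent hypercyclicity}

\section{Introduction}

We write $\N$ for the positive integers, $\D_r=\{z\in\C:|z|\leq r\}$, and $\H$ for the Fr\'echet algebra of entire functions with the norms $\|f\|_r=\max_{\D_r}|f|$. A function $f$ is {\it hypercyclic} for an operator $T$ on $\H$ if $\{n:T^nf\in U\}$ is non-empty for each non-empty open $U\subseteq\H$. It is {\it frequently hypercyclic} if all these sets have positive lower density. A {\it (frequently) hypercyclic algebra} is a non-zero subalgebra of $\H$ whose non-zero elements are (frequently) hypercyclic.

The {\it convolution operators} on $\H$ are the operators $\phi(D)$, where $Df=f'$ and $\phi$ is an entire function of exponential type. They include the translations $\tau_af(z)=f(z+a)$. By a theorem of Godefroy and Shapiro \cite{gs}, if $\phi$ is non-constant, then $\phi(D)$ has hypercyclic vectors. Scalar multiples of translations have no hypercyclic algebras, since the orbit of $f^2$ cannot approach a function with a simple zero \cite{acps}. Shkarin \cite{shk} proved that the hypercyclic vectors of $D$ contain, up to zero, both a closed infinite dimensional subspace and an algebra. The second fact was found independently by Bayart and Matheron \cite{bm}. Shkarin then asked whether the two properties can be combined.

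\begin{question}[\cite{shk}]\label{q1}
Is there $f\in\H$ such that $g\circ f$ is hypercyclic for $D$ whenever $g\in\H$ is non-constant?
\end{question}

Hypercyclic algebras have since been found for many convolution operators \cite{bay,bcp,bes,bep}. For closed algebras the results have been negative. Bayart, Costa J\'unior and Papathanasiou \cite[Proposition~6.1]{bcp} showed that $P(D)$ has no closed hypercyclic algebra if $P$ is a polynomial. This answers Question~\ref{q1} and led them to the following problem; see \cite{cr} for a related recent question.

\begin{question}[{\cite[Question~6.2]{bcp}}]\label{q2}
Does any convolution operator on $\H$ have a closed hypercyclic algebra?
\end{question}

We show that the answer is yes, and we describe the operators in question. Throughout, $T=\phi(D)$ with $\phi$ non-constant. For a closed convex set $K$ let $h_K(\lambda)=\sup_{w\in K}\Re(\lambda w)$. The (conjugate indicator) {\it diagram} of $\phi$ is the convex compact set $\Delta=\Delta_\phi$ determined by
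$$
h(\lambda):=h_\Delta(\lambda)=\limsup_{t\to+\infty}t^{-1}\log|\phi(t\lambda)|.
$$
If $T=\sum_{k=1}^m P_k(D)\tau_{a_k}$ with distinct $a_k$ and non-zero polynomials $P_k$, then $\Delta$ is the convex hull of the $a_k$. Points and segments count as polygons, and the boundary $\partial\Delta$ is taken in $\C$. We put
$$
\rho=\sup_{\lambda\in\C}|\phi(\lambda)|e^{-h(\lambda)}\in(0,\infty].
$$
The function $\phi$ has {\it completely regular growth} if $\log|\phi(\lambda)|=h(\lambda)+o(|\lambda|)$ as $\lambda\to\infty$ outside a union of discs whose centres $\lambda_j$ and radii $r_j$ satisfy $\sum_{|\lambda_j|\leq t}r_j=o(t)$. This holds for all the differential-difference operators above, and for convolution with any compactly supported measure on a line \cite{lev}.

\begin{theorem}\label{main}
Let $\phi$ have completely regular growth and let $0\notin\partial\Delta$. If $\rho\neq1$, the following are equivalent:
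\begin{itemize}\itemsep=-2pt
\item[\rm(i)] $T$ has a closed hypercyclic algebra;
\item[\rm(ii)] $T$ has a closed frequently hypercyclic algebra;
\item[\rm(iii)] $T$ is not a scalar multiple of a translation, $0\notin\Delta$ and $\rho>1$.
\end{itemize}
If $\Delta$ is a polygon, then {\rm(ii)} and {\rm(iii)} are equivalent for every value of $\rho$.
\end{theorem}

Let $\H_0=\{g\in\H:g(0)=0\}$. The closed algebra generated by a non-constant $f$ is $\{g\circ f:g\in\H_0\}$. Thus Theorem~\ref{main} follows at once from the next two theorems, which also cover many borderline operators. The first of them needs no regularity of $\phi$.

\begin{theorem}\label{yes}
Suppose that $T$ is not a scalar multiple of a translation and that one of the following conditions holds:
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] $0\notin\Delta$ and $\rho>1$;
\item[\rm(b)] $\limsup_{S\ni\lambda\to\infty}|\phi(\lambda)|<1<\sup_S|\phi|$ for some closed sector $S$ with vertex $0$ and opening in $(0,\pi)$;
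\item[\rm(c)] $\Delta\subset(0,\infty)$ and $|\phi(\lambda_0)|\geq1$ for some $\lambda_0\in i\R$.
\end{itemize}
Then there is $f\in\H$ such that $g\circ f$ is hypercyclic for every non-zero $g\in\H_0$. In case {\rm(a)} all these functions can be made frequently hypercyclic. In cases {\rm(a)} and {\rm(b)}, if $|\phi(0)|\leq1$, the conclusions hold for all non-constant $g\in\H$.
\end{theorem}

\begin{theorem}\label{no}
Let $\phi$ have completely regular growth.
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] If $0$ is an interior point of $\Delta$, or if $\rho<1$, then $T$ has no closed hypercyclic algebra.
\item[\rm(b)] If $\Delta$ is a polygon and $\rho=1$, then $T$ has no closed frequently hypercyclic algebra. If moreover $0\in\Delta$, then $T$ has no closed hypercyclic algebra.
\end{itemize}
\end{theorem}

For $\tau_aD$ we have $\Delta=\{a\}$ and $\rho=\infty$. Hence the answer to Question~\ref{q1} becomes affirmative, even for frequent hypercyclicity, once $D$ is composed with an arbitrarily small non-trivial translation. By contrast, $D$ does not even have a closed infinite dimensional frequently hypercyclic subspace \cite{bem}. Among the operators shown in \cite{bes} to have hypercyclic algebras, $De^D$ and $e^D-aI$ with $0<a<1$ have closed ones, while $\cos D$ does not. For the following operators the theorems leave no undecided case.

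\begin{corollary}\label{cor}
Let $Tf(z)=\int f(z+x)\,d\mu(x)$, where $\mu$ is a complex measure whose support is a compact subset of $[0,\infty)$ with more than one point. Assume that $\mu$ is absolutely continuous, or that it is carried by $\Z$ and $|\mu(\{0\})|<1$. Then $\rho=\max_\R|\widehat\mu|$, and $T$ has a closed hypercyclic algebra if and only if either $\rho>1$, or $\rho=1$ and $0\notin\operatorname{supp}\mu$.
\end{corollary}

For example, $(I+\tau_1)/2$ has no closed hypercyclic algebra. The operator $(\tau_1+\tau_2)/2$ has one, but by Theorem~\ref{no} it has no closed frequently hypercyclic algebra.

\section{Preliminaries}

We write $e_\lambda(z)=e^{\lambda z}$, so that $Te_\lambda=\phi(\lambda)e_\lambda$. The letter $C$ denotes positive constants that may change from line to line.

Let $f\in\H$ be non-constant. Since $f$ is open and omits at most one value, every large circle $|z|=R$ lies in some $f(\D_r)$. Then $\|g\|_R\leq\|g\circ f\|_r$ for all $g\in\H$. Hence $\{g\circ f:g\in\H_0\}$ is closed, and it is the closed algebra generated by $f$, as claimed above.

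We use P\'olya's theory in the following form \cite[Chapter~5]{boas}. Let $\psi(\lambda)=\sum\psi_j\lambda^j$ be of exponential type. Then $|\psi(\lambda)|\leq C_\epsilon\exp(h_{\Delta_\psi}(\lambda)+\epsilon|\lambda|)$ for each $\epsilon>0$. The Borel transform $B_\psi(w)=\sum j!\psi_jw^{-j-1}$ is holomorphic off $\Delta_\psi$, and
\begin{equation}\label{polya}
\psi(D)u(z)=\frac1{2\pi i}\oint B_\psi(w)u(z+w)\,dw,\qquad
B_\psi(w)=\lambda\int_0^\infty\psi(t\lambda)e^{-t\lambda w}\,dt.
\end{equation}
Here the contour surrounds $\Delta_\psi$, and the second formula holds if $|\lambda|=1$ and $\Re(\lambda w)>h_{\Delta_\psi}(\lambda)$. Moreover $\Delta_{\psi^n}=n\Delta_\psi$, $\Delta_{\psi'}\subseteq\Delta_\psi$, $\Delta_{\psi\chi}\subseteq\Delta_\psi+\Delta_\chi$, and $\Delta_{\psi+\chi}$ lies in the convex hull of $\Delta_\psi\cup\Delta_\chi$. The zero function has empty diagram.

\begin{lemma}\label{est}
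Let $K$ be closed and convex, and let $\psi\in\H$ satisfy $|\psi(\lambda)|\leq A\exp\min\{h_K(\lambda),X|\lambda|\}$ on $\C$. Then $|\psi(D)u(z)|\leq A(X+1)\sup_{z+K+\D_1}|u|$ for all $u\in\H$ and $z\in\C$.
\end{lemma}

\begin{proof}
We have $\Delta_\psi\subseteq K\cap\D_X$. The boundary of the convex set $(K+\D_1)\cap\D_{X+1}$ has length at most $2\pi(X+1)$. Each of its points is at distance $1$ from $K$ or from $\D_X$, so $|B_\psi|\leq A$ there by the second formula in (\ref{polya}). Now apply the first formula.
\end{proof}

If $\kappa\in\R$ and $|\phi|\leq e^{\kappa+h_K}$, then $|\phi(0)|\leq e^\kappa$, and so $|\phi(\lambda)|\leq e^{\kappa+X|\lambda|}$ for some $X$. Applying the lemma to $\phi^n$, we get
\begin{equation}\label{pow}
|\phi|\leq e^{\kappa+h_K}\quad\Longrightarrow\quad |T^nu(z)|\leq Cne^{\kappa n}\sup_{z+nK+\D_1}|u|\quad(n\in\N).
\end{equation}

We also need a standard consequence of Runge's theorem. It is obtained by approximating successively on the union of $\Omega_k$ and a disc that contains the earlier sets and misses $\Omega_k$.

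\begin{lemma}\label{runge}
Let $\Omega_k$ be convex compact sets with $\max_{\Omega_k}|z|<\min_{\Omega_{k+1}}|z|\to\infty$. For any $u_k\in\H$ and $\epsilon_k>0$ there is $f\in\H$ with $|f-u_k|\leq\epsilon_k$ on $\Omega_k$ for all $k$.
\end{lemma}

Finally, the sets $\{2^{j-1}(2m-1):m\in\N\}$, $j\in\N$, partition $\N$. So we can assign disjoint infinite arithmetic progressions covering $\N$ to the elements of any countably infinite set.

\section{Proof of Theorem~\ref{yes}}

In this section $\phi$ is not a multiple of an exponential, that is, $(\phi'/\phi)'\not\equiv0$. The next lemma supplies the building blocks for cases (a) and (b). Isolating the term of lowest degree in $g$ is an idea from \cite{bcp}. Letting the linear term of a binomial expansion carry the target goes back to \cite{shk,bm}, and the use of the curvature of $\log|\phi|$ is due to Bayart \cite{bay}. The additional point here is that $u_N$ is small enough for all the higher terms of $g$ to be discarded at once.

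\begin{lemma}\label{block}
Let $K$ be closed and convex, $\kappa>0$ and $|\phi|\leq e^{\kappa+h_K}$. Let $G$ be an open cone, possibly $\C$, on which $h_K$ is finite and $\sup_G(\log|\phi|-h_K)=\kappa$. Let $d\in\N$ and let $p$ be entire of exponential type. Then there are functions $u_N=\int e_\lambda\,d\mu_N(\lambda)$, with $\mu_N$ compactly supported in $G$, such that for all sufficiently small $\delta>0$ we have $\sup_{NK+\D_{2\delta N}}|u_N|\to0$ and
\begin{equation}\label{hit}
\|T^N(g\circ u_N)-g(0)\phi(0)^N-cp\|_{\delta N}=O(e^{-\delta N})
\end{equation}
for every $g\in\H$ of the form $g(z)=g(0)+cz^d+O(z^{d+1})$.
\end{lemma}

\begin{proof}
Put $\ell=\log|\phi|$. Since $h_K$ is continuous on $G$, there is $\lambda_0\in G$ with $\ell(\lambda_0)-h_K(\lambda_0)>\kappa d/(d+1)$ and $(\phi'/\phi)'(\lambda_0)\neq0$. Take a small $\omega$ with $\omega^2(\phi'/\phi)'(\lambda_0)<0$. Then $t\mapsto\ell(\lambda_0+t\omega)$ is smooth and strictly concave on $[-1,d]$. Let $s$ be its derivative at $0$, and put
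$$
\alpha=\frac{\lambda_0-\omega}d,\qquad\beta=\alpha+\omega,\qquad a=\frac{\ell(\lambda_0)-s}d,\qquad b=a+s.
$$
As $\omega\to0$, both $a-h_K(\alpha)$ and $b-h_K(\beta)$ tend to $(\ell(\lambda_0)-h_K(\lambda_0))/d$. So we can fix $\omega$ and then $\gamma>0$ such that $\alpha,\beta\in G$ and
\begin{gather}
\min\{a-h_K(\alpha),\,b-h_K(\beta)\}\geq\frac\kappa{d+1}+4\gamma,\label{g1}\\
\ell(\lambda_0+t\omega)\leq\ell(\lambda_0)+ts-(2d+2)\gamma\quad\text{for non-zero integers }t\in[-1,d].\label{g2}
\end{gather}
Choose $\eta>0$ so that, for $|\xi|\leq d\eta$ and $t\in[-1,d]$, we have $\beta+\xi\in G$, $h_K(\beta+\xi)\leq h_K(\beta)+\gamma$ and $|\ell(\lambda_0+t\omega+\xi)-\ell(\lambda_0+t\omega)|\leq\gamma$.

Write $p=e_{\lambda_0}\sum c_jz^j/j!$, where $|c_j|\leq CA^j$ and $A\geq2\eta$. Let $\theta=\gamma/\log(A/\eta)$ and $p_N=e_{\lambda_0}\sum_{j\leq\theta N}c_jz^j/j!$. Since $1\leq e^{j-\theta N}$ for the omitted indices,
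$$
|p(z)-p_N(z)|\leq Ce^{-\theta N+C|z|}.
$$
By Cauchy's formula, $p_N=\int e_{\lambda_0+\xi}\,d\sigma_N(\xi)$, where $\sigma_N$ is a measure on the circle $|\xi|=\eta$ of total variation at most $\sum_{j\leq\theta N}|c_j|\eta^{-j}=O(e^{\gamma N})$. Define
$$
\nu_N=\frac{e^{N\ell(\lambda_0)}}{d\cdot\phi(\lambda_0+\xi)^N}\,\sigma_N,\qquad
u_N=e^{-aN}e_\alpha+e^{-bN}\int e_{\beta+\xi}\,d\nu_N(\xi).
$$
Then $\|\nu_N\|=O(e^{2\gamma N})$, and (\ref{g1}) gives
\begin{equation}\label{size}
|u_N(w+z)|\leq C\exp\Bigl(-\frac{\kappa N}{d+1}-\gamma N+C|z|\Bigr)\quad(w\in NK,\ z\in\C).
\end{equation}
By the binomial formula, with $\lambda^{(k)}=\lambda_0+(k-1)\omega$,
$$
T^N(u_N^d)=\sum_{k=0}^d\binom dk e^{-N(\ell(\lambda_0)+(k-1)s)}\int\phi(\lambda^{(k)}+\xi)^Ne_{\lambda^{(k)}+\xi}\,d\nu_N^{*k}(\xi).
$$
The term with $k=1$ equals $p_N$. By (\ref{g2}), every other term is $O(e^{-\gamma N+C|z|})$. Hence $\|T^N(u_N^d)-p\|_{\delta N}=O(e^{-\delta N})$ for small $\delta$.

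For small $\delta$, (\ref{size}) shows that $u_N\to0$ uniformly on $NK+\D_{2\delta N}$, and that on this set
$$
g\circ u_N-g(0)-cu_N^d=O(|u_N|^{d+1})=O(e^{-(\kappa+\gamma)N}).
$$
By (\ref{pow}), the image of this remainder under $T^N$ is $O(Ne^{-\gamma N})$ on $\D_{\delta N}$. This proves (\ref{hit}). None of the restrictions on $\delta$ depends on $g$.
\end{proof}

\paragraph{Case (a).}
We make the orbit follow periodic orbits for long stretches of time, in the spirit of \cite{gmm}. Choose $\epsilon>0$ so that $0\notin K'=\Delta+\D_{2\epsilon}$ and so that, for $K=\Delta+\D_\epsilon$, the finite number $\kappa=\sup(\log|\phi|-h_K)$ is positive. Choose an integer $M$ with $M\min_{K'}|z|>\max_{K'}|z|$. If $\phi(0)$ is a root of unity, we also require $\phi(0)^M=1$. Put $N_k=M^k$.

The functions $e_\lambda$ for which $\phi(\lambda)$ is a root of unity span a dense subspace of $\H$ \cite{gs}. Let $\mathcal P$ be a countable dense subset of this span; it consists of periodic points of $T$. Assign an arithmetic progression to each pair $(d,p)\in\N\times\mathcal P$. Apply Lemma~\ref{block} to each pair, with $G=\C$ and $\delta\leq\epsilon/2$. Lemma~\ref{runge} gives $f\in\H$ with
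$$
|f-u_{N_k}|\leq e^{-N_k^2}\quad\text{on }N_kK',
$$
where $u_{N_k}$ is built from the pair whose progression contains $k$.

Let $g(z)=g(0)+cz^d+\dots$ with $c\neq0$, and let $p\in\mathcal P$. Let $N=N_k$ with $k$ in the progression of $(d,p)$. On $NK+\D_{2\delta N}$ we have $g\circ f-g\circ u_N=O(e^{-N^2})$. By (\ref{pow}), the estimate (\ref{hit}) remains true with $f$ in place of $u_N$. Take $\theta>0$ with $\theta\kappa\leq\delta/2$ and $\theta\max_K|z|\leq\delta/2$. Another application of (\ref{pow}) yields
\begin{equation}\label{window}
\max_{0\leq m\leq\theta N}\|T^{N+m}(g\circ f)-g(0)\phi(0)^{N+m}-cT^mp\|_{\delta N/2-1}=O(Ne^{-\delta N/2}).
\end{equation}

Let $U$ be non-empty and open. If $g(0)=0$ or $|\phi(0)|<1$, choose $p$ with $cp\in U$ and let $q$ be its period. For large $N$, (\ref{window}) shows that $T^{N+m}(g\circ f)\in U$ for all multiples $m$ of $q$ in $[0,\theta N]$.

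If $|\phi(0)|=1$, choose $p$ with $g(0)+cp\in U$ instead, and use only those multiples $m$ of $q$ for which $\phi(0)^{N+m}$ lies in a small fixed neighbourhood of $1$. Their gaps are bounded independently of $N$. For a root of unity this follows from the choice of $M$, and otherwise from the minimality of the rotation by $\phi(0)^q$.

In both cases the orbit of $g\circ f$ spends a fixed positive proportion of $[N,(1+\theta)N]$ in $U$, for all large $N$ in a geometric progression. So the set of visits to $U$ has positive lower density.

\paragraph{Case (b).}
Let $K=\{w:\Re(\lambda w)\leq0\text{ for all }\lambda\in S\}$. Then $h_K=0$ on $S$, $h_K=\infty$ elsewhere, and $NK=K$. Lemma~\ref{block} applies with $\kappa=\log\sup_S|\phi|$ and with $G$ the interior of $S$. Put $[u]_r=\sup_{K+\D_r}|u|$.

Take $\lambda_1$ so far out on the bisector of $S$ that $|\phi|\leq e^{-\kappa_1}$ on $\lambda_1+S$ for some $\kappa_1>0$. Since $T(e_{\lambda_1}u)=e_{\lambda_1}\phi(\lambda_1+D)u$, formula (\ref{pow}) gives
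\begin{equation}\label{old}
\|T^Nu\|_r\leq Ce^{r|\lambda_1|}Ne^{-\kappa_1N}[u/e_{\lambda_1}]_{r+1}.
\end{equation}
Let $E$ be the linear span of $\{e_\lambda:\lambda\in\lambda_1+G\}$. For $u\in E$ all the numbers $[u]_r$ and $[u/e_{\lambda_1}]_r$ are finite. The functions $e_\lambda$ decay exponentially on $K+\D_r$, locally uniformly in $\lambda\in G$. So $\lambda\mapsto e_\lambda$ is holomorphic on $G$ for the norm $[\,\cdot\,]_r$. By the Hahn--Banach and identity theorems, the closure of $E$ in this norm contains all $e_\lambda$ with $\lambda\in G$, and hence all the functions $u_N$ of Lemma~\ref{block}.

Let $(d_k,p_k)$ run through $\N\times\mathcal P$, taking each value infinitely often. Put $f_0=0$ and $N_0=0$, and write $\epsilon_k=e^{-N_k^2}$. Inductively choose $N_k>N_{k-1}$ and then $f_k\in E$ so that the block $v_k=u_{N_k}$ built from $(d_k,p_k)$ satisfies
$$
[v_k]_k\leq\epsilon_{k-1},\qquad N_ke^{-\kappa_1N_k}[f_{k-1}/e_{\lambda_1}]_k\leq1/k,\qquad[f_k-f_{k-1}-v_k]_k\leq\epsilon_k.
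$$
If $|\phi(0)|=1$, we also require $|\phi(0)^{N_k}-1|\leq1/k$. Then $f_k$ converges to some $f\in\H$ in every norm $[\,\cdot\,]_r$, and $[f-f_{k-1}-v_k]_k\leq4\epsilon_k$.

Fix $r$ and $g(z)=g(0)+cz^d+\dots$ with $c\neq0$. The functions $f$, $f_k$, $v_k$ are uniformly bounded on $K+\D_{r+1}$. On this set, for $k\geq r+1$, we therefore have
$$
|g\circ f-g\circ(f_{k-1}+v_k)|\leq C\epsilon_k,\qquad|g\circ(f_{k-1}+v_k)-g\circ v_k|\leq C|f_{k-1}|.
$$
Applying (\ref{pow}) to the first difference and (\ref{old}) to the second, we get $\|T^{N_k}(g\circ f-g\circ v_k)\|_r\to0$. By (\ref{hit}), $T^{N_k}(g\circ f)-g(0)\phi(0)^{N_k}\to cp$ along the indices with $(d_k,p_k)=(d,p)$. If $g(0)=0$ or $|\phi(0)|\leq1$, then $g(0)\phi(0)^{N_k}$ converges. As $p\in\mathcal P$ is arbitrary, $g\circ f$ is hypercyclic.

\paragraph{Case (c).}
By case (a) we may assume that $\rho=|\phi(\lambda_0)|=1$. The powers of $T$ now give no exponential amplification, and we use the growth of $g$ instead. As $g$ is not known in advance, each block will try many guesses for its largest Taylor term.

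The function $1-|\phi|^2$ is non-negative and real-analytic on $i\R$. It is not identically zero there, since otherwise $\phi(\lambda)\overline{\phi(-\bar\lambda)}\equiv1$ and $\phi$ would have no zeros. Hence there is $\nu\in\N$ with
\begin{equation}\label{peak}
\max\{|\phi(iy)|,|\phi(\lambda_0+iy)|\}\leq1-|y|^\nu\quad\text{for all small }y\in\R.
\end{equation}
The number $(\phi'/\phi)(\lambda_0)$ is real because $\lambda_0$ is a maximum point of $|\phi|$ on $i\R$. It is non-zero because $|\phi(\lambda_0-x)|\leq e^{-x\min\Delta}$ for $x>0$. So the equation $\phi(\lambda(\zeta))=\phi(\lambda_0)e^{i\zeta}$ defines a holomorphic function near $0$ with $\lambda(0)=\lambda_0$, $\lambda'(0)\neq0$, and $\Re\lambda(\zeta)=O(\zeta^2)$ for real $\zeta$.

As targets we take a countable dense set of functions $p=e_{\lambda_0}P$ with $P$ a non-zero polynomial, and we assign an arithmetic progression to each. Fix $p$ and put $L=\deg P$ and $A=2L+2$. Let $M$ be a large integer depending only on $\Delta$. For $t$ in the progression of $p$, put
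$$
q=M^t,\quad Q=t^7,\quad\theta=t^{-4},\quad J_t=[qQ\min\Delta,\,2qQ\max\Delta].
$$
Let $x_{k,l}=2^k-1/l$ for $k,l\in\N$. As $t$ runs through the progression, let $\log R_t$ run through the finite lists $\{x_{k,l}:k,l\leq j\}$, $j=1,2,\dots$, one after another. Below $r$ is fixed but arbitrary, and the implied constants may depend on $p$ and $r$.

The function $p$ is a linear combination of the derivatives of $\zeta\mapsto e_{\lambda(\zeta)}$ at $0$ of order at most $L$. For $0\leq l<Q$, replace these derivatives by forward difference quotients with step $2\pi/q$ at the point $2\pi l/(qQ)$. We get a combination $p_l$ of $L+1$ functions $e_{\lambda(\zeta)}$, with real $\zeta=O(1/q)$ and coefficients $O(q^L)$, such that
$$
\|p_l-p\|_r=O(1/q),\qquad T^qp_l=\phi(\lambda_0)^qe^{2\pi il/Q}p_l.
$$
For $Q\leq m<2Q$ let $y_m=Q^{-1}\phi(\lambda_0)^{-qm}\sum_le^{-2\pi ilm/Q}p_l$. Then $y_m=O(q^L)$ on $J_t+\D_{r+1}$, and
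\begin{equation}\label{dft}
\|T^{qm}y_{m'}-\delta_{m,m'}p\|_r=O(1/q)\quad(Q\leq m,m'<2Q).
\end{equation}
Consider the pairs $(d,c)$ with $1\leq d\leq t^3$ and $c=q^{-A}e^{(-x+iy)/t}$, where $d,x,y$ are integers, $0\leq x\leq\frac t2\log q$ and $0\leq y\leq2\pi t$. There are $O(t^6)$ of them. For large $t$ we can list them all, with repetitions, as $(d_m,c_m)$, $Q\leq m<2Q$. Put
$$
v=\sum_mc_me_{-id_m\theta}\,y_m,\qquad u_t=R_te_{i\theta}(1+v).
$$
For the finitely many $t$ in the progression for which this is not defined, let $u_t=0$. For large $M$, Lemma~\ref{runge} gives $f\in\H$ with $|f-u_t|\leq e^{-t^2}$ on $J_t+\D_t$ for all $t\in\N$.

Let $g=\sum_{j\geq1}g_jz^j\neq0$ and $\mathfrak m(R)=\max_jj|g_j|R^j$. We claim that infinitely many $t$ in the progression of $p$ satisfy
\begin{equation}\label{good}
q^A\leq\mathfrak m(R_t)\leq q^{A+1/2},\qquad\mathfrak m(R_te^{1/t})\leq\mathfrak m(R_t)^2.
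\end{equation}
Indeed, $F(x)=\log\mathfrak m(e^x)$ is increasing and $F(x)\geq x-C$ for $x\geq0$. For large $k$, let $l$ be the first index with $F(x_{k,l+1})\leq2F(x_{k,l})$. It exists because $F(2^k)<\infty$. Then $s=F(x_{k,l})\geq2^{k+l-2}$, so $k,l=O(\log s)$. The numbers $t$ with $q^A\leq e^s\leq q^{A+1/2}$ form an interval whose length and endpoints are comparable to $s$. The lists used in this interval have $j$ comparable to $s^{1/3}$ and length $O(s^{2/3})$. So for large $k$ it contains some $t$ in the progression with $\log R_t=x_{k,l}$. Since $1/t\leq x_{k,l+1}-x_{k,l}$, this $t$ satisfies (\ref{good}).

Let $t$ be large and satisfy (\ref{good}), and write $R=R_t$. Then $j|g_j|R^j\leq q^{2A+1}e^{-j/t}$. So the maximum defining $\mathfrak m(R)$ is attained at some $j\leq t^3$, and there is $m$ with
\begin{equation}\label{guess}
c_md_mg_{d_m}R^{d_m}=1+O(1/t).
\end{equation}
On $J_t+\D_{r+1}$ we have $v=O(Qq^{-L-2})$ and $f=Re_{i\theta}(1+v+O(e^{-t^2}))$, whence $|f|\leq Re^{1/(2t)}$. The terms of $g\circ f$ with $j>t^3$ therefore contribute $O(tq^{2A+1}e^{-t^2/2})$. For $j\leq t^3$ we use $e_{ij\theta}=O(1)$ and $(1+v)^j=1+jv+O(j^2|v|^2)$. This gives
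$$
g\circ f=\sum_{1\leq j\leq t^3}g_jR^je_{ij\theta}(1+jv)+O(t^6Q^2q^{-3/2})\quad\text{on }J_t+\D_{r+1}.
$$
Apply $T^{qm}$ and estimate on $\D_r$. By (\ref{pow}) with $K=\Delta$ and $\kappa=0$, the error is multiplied by $O(qQ)$, so it tends to zero. By (\ref{peak}), $T^{qm}$ multiplies $e_{ij\theta}$, and each exponential in $e_{i(j-d_{m'})\theta}y_{m'}$ with $j\neq d_{m'}$, by a number of modulus at most $(1-t^{-4\nu}+C/q)^q\leq e^{-\sqrt q}$. These terms also tend to zero. What remains is
$$
\sum_{m'}c_{m'}d_{m'}g_{d_{m'}}R^{d_{m'}}\,T^{qm}y_{m'}.
$$
Its coefficients have modulus at most $q^{1/2}$. By (\ref{dft}) and (\ref{guess}), it equals $p+O(1/t)+O(Qq^{-1/2})$. Thus every target $p$ lies in the closure of the orbit of $g\circ f$. Theorem~\ref{yes} is proved.

\section{Proof of Theorem~\ref{no}}

The main step is to show that the values of the functions $T^n(f^j)$, $j\in\N$, on one fixed disc control $f$ on the whole of $n\Delta$. This takes two lemmas. Put $r_0=\operatorname{diam}\Delta+3$.

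\begin{lemma}\label{gap}
Let $\phi$ have completely regular growth, $n\in\N$ and $\operatorname{dist}(w,n\Delta)=1$. Then the Taylor series of $B_{\phi^n}$ at $w$ has radius of convergence less than $r_0$.
\end{lemma}

\begin{proof}
Multiplying $\phi$ by an exponential and rotating the variable, we may assume that $w=1$ and $0\in\Delta\subset\{\Re z\leq0\}$. Suppose that $B=B_{\phi^n}$ extends from the right half-plane to the disc $|z-1|<r_0$. Let $l=\operatorname{diam}\Delta+1$, and let $Y>l$ be large.

By (\ref{polya}), $2\pi i\,\phi(\lambda)^n$ is the integral of $B(z)e^{\lambda z}$ over the rectangle with vertices $\epsilon\pm iY$, $-Y\pm iY$, where $0<\epsilon<1$. Using the extension, replace the segment $[\epsilon-il,\epsilon+il]$ by the broken line through $-il$, $-1$, $il$. Cutting the contour at $-1$ and $-Y$, we get $\phi^n=\psi_++\psi_-$, where $\psi_\pm$ do not depend on $\epsilon$. Hence the diagram of $\psi_\pm$ lies in a convex compact set $K_\pm\subset\{\Re z\leq0\}$ with $K_\pm\cap i\R=\pm[il,iY]$.

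Since $\phi\cdot(\phi^n)'=n\phi'\phi^n$, we have
$$
\chi:=\phi\psi_+'-n\phi'\psi_+=-(\phi\psi_-'-n\phi'\psi_-).
$$
So $\Delta_\chi\subseteq(\Delta+K_+)\cap(\Delta+K_-)$. By the choice of $l$, this compact set lies in the open left half-plane. Thus $|\chi(\lambda)|\leq Ce^{-6c|\lambda|}$ in a sector $|\arg\lambda|\leq\theta$, with $c>0$. As $h(1)=0$, we can decrease $\theta$ so that $(n+1)\bigl|\log|\phi(\lambda)|\bigr|\leq c|\lambda|$ for large $\lambda$ in the sector outside the exceptional discs. At such points
$$
|(\psi_+/\phi^n)'|=|\chi/\phi^{n+1}|\leq Ce^{-5c|\lambda|}.
$$

The exceptional discs meeting the annulus $2^k\leq|\lambda|\leq2^{k+2}$ have total radius $o(2^k)$. So for large $k$ we can choose $t_k\in(2^k,2^{k+1})$ and then $\theta_k\in(0,\theta)$ such that the discs miss the boundary of
$$
\Pi_k=\{\lambda:t_k\leq|\lambda|\leq t_{k+1},\ |\arg\lambda|\leq\theta_k\}.
$$
This boundary is connected, has length $O(2^k)$ and meets $\partial\Pi_{k+1}$. Integrating the derivative, we find $b\in\C$ with $\psi_+/\phi^n-b=O(2^ke^{-5c2^k})$ on $\partial\Pi_k$. Hence $\psi_+-b\phi^n=O(2^ke^{-c2^k})$ on $\partial\Pi_k$, and therefore on $\Pi_k$. This function thus decays exponentially along the positive axis, so its diagram $K_0$ lies in the open left half-plane.

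If $b\neq0$, then $n\Delta$ lies in the convex hull of $K_+\cup K_0$. If $b=0$, it lies in the convex hull of $K_-\cup K_0$. Neither hull contains $0$, a contradiction.
\end{proof}

We shall use Gross's star theorem \cite[Chapter~XI]{nev}: every holomorphic local inverse of an entire function can be continued analytically along almost every ray from its base point.

\begin{lemma}\label{rigid}
Let $\psi\neq0$ be of exponential type, with diagram $K$ and Borel transform $B$, and let $r>1$. Assume that $B$ has radius of convergence less than $r$ at each point at distance $1$ from $K$. If $f\in\H$ has no non-zero period, then
$$
\max_{K+\D_1}|f|\leq R:=\limsup_{j\to\infty}\|\psi(D)(f^j)\|_r^{1/j}.
$$
\end{lemma}

\begin{proof}
Suppose not. Then there is a non-empty open set of lines that miss $\D_R$ and contain a value $f(w)$ with $\operatorname{dist}(w,K)<1$. We first show that one such line $L$ has two further properties:
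\begin{itemize}\itemsep=-2pt
\item[(L1)] for each $\zeta\in L$, the values of $f'$ at the points of $f^{-1}(\zeta)$ are non-zero and pairwise distinct;
\item[(L2)] every local inverse of $f$ at a point of $L$ continues along the whole of $L$.
\end{itemize}
If two different local inverses of $f$ on a disc had the same derivative, their difference would be a period of $f$. So their derivatives agree only at isolated points, and (L1) excludes only countably many $\zeta$. Next, call a direction bad for a non-critical point $w$ if the local inverse sending $f(w)$ to $w$ does not continue along the whole line through $f(w)$ in that direction. This is a Borel condition. By the theorems of Gross and Fubini, almost every direction is bad only for a null set of points $w$. The image of this set under $f$ is null, and it contains a segment of every line in that direction for which (L2) fails. So almost every line satisfies (L1) and (L2).

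Orient $L$, and let $W$ be an open disc containing $K+\D_r$. Only finitely many points of $\partial W$ are mapped into $L$, since otherwise $f(\partial W)\subset L$ and $f$ would be constant. Let $\zeta_1,\dots,\zeta_m$ be their distinct images, in order. They cut $L$ into closed intervals $L_0,\dots,L_m$, the first and last being rays. Let $\omega_1,\dots,\omega_N$ be the branches of $f^{-1}$ along $L$ that meet $\partial W$. Every branch is unbounded at both ends of $L$, so these include all branches that meet $W$. Put $\epsilon_{k,i}=1$ if $\omega_i$ maps the interior of $L_k$ into $W$, and $\epsilon_{k,i}=0$ otherwise. Then $\epsilon_{0,i}=\epsilon_{m,i}=0$.

For $|z|<r$, $|\zeta|>R$ and $\zeta\notin f(\partial W)$ let
$$
F(\zeta,z)=\sum_{j=0}^\infty\frac{\psi(D)(f^j)(z)}{\zeta^{j+1}}-\frac1{2\pi i}\int_{\partial W}\frac{B(w-z)}{\zeta-f(w)}\,dw.
$$
By (\ref{polya}), $F=0$ for large $|\zeta|$. For $\zeta\in L$ near $\zeta_k$, shrink $W$ slightly and collect the residues. This shows that $F$ extends from the interior of each $L_k$ to a function $F_k$ holomorphic near $L_k\times\{|z|<r\}$, that $F_0=0$, and that near $\zeta_k$
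\begin{equation}\label{jump}
F_k-F_{k-1}=\sum_i(\epsilon_{k,i}-\epsilon_{k-1,i})\,\omega_i'(\zeta)B(\omega_i(\zeta)-z).
\end{equation}
Only indices with $\omega_i(\zeta_k)\in\partial W$ contribute to this sum.

We now separate the branches. Let $1\leq k<m$ and $\zeta_0\in L_k$, and suppose that near $(\zeta_0,0)$
\begin{equation}\label{waves}
F_k(\zeta,z)=\sum_{i=1}^N\omega_i'(\zeta)\,b_i(\omega_i(\zeta)-z),
\end{equation}
where $b_i$ is a holomorphic germ at $\omega_i(\zeta_0)$. Apply $\partial_\zeta^s\partial_z^{N-s}$ for $0\leq s<N$ and set $\zeta=\zeta_0$. We get $N$ linear differential equations with constant coefficients for the functions $y_i(z)=b_i(\omega_i(\zeta_0)-z)$. Their right-hand sides are holomorphic for $|z|<r$. The coefficients of the top derivatives $y_i^{(N)}$ form the matrix $\bigl((-1)^s\omega_i'(\zeta_0)^{s+1}\bigr)$, which is invertible by (L1) and the Vandermonde formula. So every $y_i$ extends to $|z|<r$, that is, every $b_i$ has radius of convergence at least $r$. We can therefore move $\zeta_0$ a fixed distance along the compact interval $L_k$, keeping (\ref{waves}), and repeat the argument. Thus each $b_i$ continues along the path $\omega_i|_{L_k}$, with radius of convergence at least $r$ at every point.

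Start with $b_i=0$ on $L_0$, and add $(\epsilon_{k,i}-\epsilon_{k-1,i})B$ to $b_i$ at each $\zeta_k$. By (\ref{jump}) and induction, (\ref{waves}) holds along $L_1,\dots,L_{m-1}$. By the choice of $L$, some $\omega_i$ comes within distance less than $1$ of $K$. Let $\zeta^*\in L_k$ be the first point with $\operatorname{dist}(\omega_i(\zeta^*),K)=1$. Up to this point the path $\omega_i$ stays in $\C\setminus K$, where $B$ is single-valued. Hence $b_i=\epsilon_{k,i}B$ at $\omega_i(\zeta^*)$. As $\omega_i(\zeta^*)\in W$, we have $\epsilon_{k,i}=1$ and $1\leq k<m$. So $B$ has radius of convergence at least $r$ at $\omega_i(\zeta^*)$, contrary to the hypothesis.
\end{proof}

One more lemma is needed at the threshold $\rho=1$.

\begin{lemma}\label{polygon}
Let $\Delta$ be a polygon, let $\rho=1$ and let $\phi$ have a zero. Then there are $a\geq0$ and a non-zero continuous linear functional $\Psi$ on $\H$ such that
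$$
|\Psi(T^nu)|\leq Cn^{-1}\sup_{n\Delta+\D_{a+1}}|u|\qquad(n\in\N,\ u\in\H).
$$
\end{lemma}

\begin{proof}
Finitely many rays $[0,\infty)\omega_k$, $|\omega_k|=1$, cut the plane into sectors of opening less than $\pi$ on which $h$ is linear. Put
$$
\psi_k(\lambda)=1-\phi(\lambda)\overline{\phi(\omega_k^2\bar\lambda)}\,e^{-2h(\omega_k)\lambda/\omega_k},\qquad\psi=\prod_k\psi_k^2.
$$
These functions are entire of exponential type and equal $1$ at the zeros of $\phi$. On the $k$th ray $\psi_k=1-|\phi|^2e^{-2h}\in[0,1]$. Since $x^2(1-x)^{n/2}\leq Cn^{-2}$ on $[0,1]$, there is $X$ such that $|\psi\phi^n|\leq Cn^{-2}e^{nh+X|\lambda|}$ on all the rays.

In a sector where $h(\lambda)=\Re(w\lambda)$, choose $b$ with $\Re(b\lambda)\geq X|\lambda|$ and apply the Phragm\'en--Lindel\"of principle to $\psi\phi^ne^{-(nw+b)\lambda}$. We obtain $|\psi\phi^n|\leq Cn^{-2}e^{nh+a|\lambda|}$ on $\C$, with $a$ independent of $n$. It remains to put $\Psi(u)=\psi(D)u(0)$ and apply Lemma~\ref{est} to $\psi\phi^n$ with $K=n\Delta+\D_a$.
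\end{proof}

We turn to the theorem. Suppose that $f$ is a non-zero element of a closed hypercyclic algebra. Then $T$ is not a multiple of a translation, so $\phi$ has a zero. The function $f$ has no non-zero period, since the functions with a given period form a proper closed $T$-invariant subspace. Put $\Lambda_ng=T^n(g\circ f)$. For every non-zero $g\in\H_0$ the sequence $(\Lambda_ng)_{n\in\N}$ is dense. For fixed $a\geq0$ let
$$
r=r_0+a,\qquad R_n=\limsup_{j\to\infty}\|\Lambda_nz^j\|_r^{1/j}.
$$
The numbers $R_n$ are finite by continuity of $\Lambda_n$. Lemmas~\ref{gap} and~\ref{rigid}, applied to $\phi^n$ and the translates $\tau_bf$ with $|b|\leq a$, give
\begin{equation}\label{key}
\max_{n\Delta+\D_{a+1}}|f|\leq R_n\qquad(n\in\N).
\end{equation}
We shall twice use the following fact. If $\xi$ is uniformly distributed on $\D_1$, $x,y\in\C$ and $y\neq0$, then
\begin{equation}\label{prob}
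\operatorname{Prob}(|x+\xi y|\leq b)\leq b^2/|y|^2.
\end{equation}

\paragraph{The case $0\in\Delta$.}
Suppose that $R_n\to\infty$. For large $n$ choose strictly increasing $j_n\in\N$ and points $z_n\in\D_r$ with $|(\Lambda_nz^{j_n})(z_n)|\geq n^2(R_n/2)^{j_n}$. Let $\xi_n$ be independent and uniformly distributed on $\D_1$. Then $g=\sum\xi_n(2z/R_n)^{j_n}\in\H_0$. Conditioning on the other variables and using (\ref{prob}), we see that $\|\Lambda_ng\|_r\leq n$ with probability at most $n^{-2}$. So almost surely $\|\Lambda_ng\|_r\to\infty$, which is impossible.

Thus $\liminf R_n<\infty$. Since the sets $n\Delta$ increase, (\ref{key}) shows that
\begin{equation}\label{bounded}
f\text{ is bounded on }\bigcup_n(n\Delta+\D_{a+1})\text{ for every }a\geq0.
\end{equation}
If $0$ is interior to $\Delta$, this makes $f$ constant. If $\Delta$ is a polygon and $\rho=1$, Lemma~\ref{polygon} gives $\Psi(T^nf)\to0$. Both conclusions contradict the hypercyclicity of $f$.

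\paragraph{The case $\rho<1$.}
Take $a=0$. By (\ref{pow}) and (\ref{key}), there is $c>0$ with
\begin{equation}\label{decay}
|\Lambda_ng(0)|\leq Ce^{-cn}\|g\|_{R_n}\qquad(n\in\N,\ g\in\H_0).
\end{equation}
Fix $\epsilon\in(0,1/4]$ with $8\pi\epsilon^2\leq c$, and let $V=\{u:\|u-1\|_r\leq\epsilon\}$. By (\ref{decay}), each set $E_t(g)=\{n:R_n\leq t,\ \Lambda_ng\in V\}$ is finite. We claim that if $m\in E_{8t}(g)$ and $R_m>4t$, then for some arbitrarily large $j$ there is $s\in\C$ with
\begin{equation}\label{remove}
(3t)^{-j}\leq|s|\leq(2t)^{-j},\qquad E_{8t}(g+sz^j)\subseteq E_{8t}(g)\setminus\{m\}.
\end{equation}

Take a large $j$ with $\|\Lambda_mz^j\|_r\geq(4t)^j$. Then $\Lambda_m(g+sz^j)\notin V$ for all $s$ in the annulus in (\ref{remove}). We measure sets of parameters $s$ by the area measure with density $|s|^{-2}$, which is invariant under multiplication by non-zero scalars. The annulus has measure $2\pi j\log(3/2)>2j$. For each $n\notin E_{8t}(g)$ with $R_n\leq8t$ we must avoid the set $Z_n=\{s:\Lambda_n(g+sz^j)\in V\}$.

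Only finitely many of these $n$ have $|\Lambda_ng(0)|>1/4$. For each of them pick $w\in\D_r$ with $|\Lambda_ng(w)-1|>\epsilon$. If $s\in Z_n$, then $s(\Lambda_nz^j)(w)$ lies in a fixed closed disc not containing $0$. So the measure of $Z_n$ is bounded independently of $j$.

For the other $n$, the condition $s\in Z_n$ forces $s(\Lambda_nz^j)(0)$ into a disc of radius $\epsilon$ whose points have modulus at least $1/2$. So $Z_n$ has measure at most $4\pi\epsilon^2$. By (\ref{decay}) it misses the annulus unless $Ce^{-cn}4^j\geq1/2$, which for large $j$ implies $n\leq2j/c$. The total measure to be avoided is thus at most $j+O(1)$. This proves the claim.

Let $g_0=sz$ with $s\neq0$ so small that $E_4(g_0)=\varnothing$. Suppose that $E_{4t}(g_k)=\varnothing$, where $t=2^k$. Using (\ref{remove}), remove the elements of $E_{8t}(g_k)$ one at a time, with distinct exponents $j\geq k+2$. This gives $g_{k+1}\in\H_0$ with $E_{8t}(g_{k+1})=\varnothing$ and $\|g_{k+1}-g_k\|_t\leq2^{-k}$. The limit $g$ of the $g_k$ lies in $\H_0$ and has $g'(0)\neq0$. For each $n$ we have $\Lambda_ng_k\notin V$ for all large $k$. So no $\Lambda_ng$ lies in the interior of $V$, a contradiction.

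\paragraph{The case of a polygon with $\rho=1$.}
It remains to find a non-zero $g\in\H_0$ for which $g\circ f$ is not frequently hypercyclic. Take $a$ and $\Psi$ from Lemma~\ref{polygon}. Choose $b$ so large that the closed set $V=\{u:|\Psi(u)|\geq1,\ \|u\|_r\leq b\}$ has non-empty interior. The sets
$$
O_k=\{g\in\H_0:\text{for some $N\in\N$, }\Lambda_ng\notin V\text{ whenever }N\leq n\leq kN\}
$$
are open. We show that they are dense.

Let $g\in\H_0$ and $t\geq1$. By Lemma~\ref{polygon} and (\ref{key}), there is $N$ such that $|\Psi(\Lambda_n(g+v))|<1$ whenever $n\geq N$, $R_n\leq t$ and $\|v\|_t\leq1$. For each of the finitely many $n\in[N,kN]$ with $R_n>t$, there is a monomial $v_n\in\H_0$ with $\|v_n\|_t$ as small and $\|\Lambda_nv_n\|_r$ as large as we please. By (\ref{prob}), we can therefore find a combination $v=\sum\xi_nv_n$ with $\|v\|_t\leq1/t$ and $\|\Lambda_n(g+v)\|_r>b$ for all these $n$. Then $g+v\in O_k$.

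By Baire's theorem, $\bigcap_kO_k$ contains some $g\neq0$. The set $\{n:\Lambda_ng\in V\}$ has lower density zero. Theorem~\ref{no} is proved.

\section{Remarks}

We first verify Corollary~\ref{cor}. Here $\phi(\lambda)=\int e^{\lambda x}\,d\mu(x)$, and $\Delta$ is the convex hull of $\operatorname{supp}\mu$. The Phragm\'en--Lindel\"of principle in the two half-planes gives $\rho=\sup_{i\R}|\phi|$. This supremum is attained, by the Riemann--Lebesgue lemma or by periodicity. If $\rho>1$, then $|\phi|>1$ somewhere in the open left half-plane, while $\phi\to\mu(\{0\})$ at infinity in each smaller sector. So Theorem~\ref{yes}(b) applies. If $\rho=1$ and $0\notin\operatorname{supp}\mu$, Theorem~\ref{yes}(c) applies. Theorem~\ref{no} covers the other cases.

The assumption $|\phi(0)|\leq1$ in the last sentence of Theorem~\ref{yes} is necessary. If $|\phi(0)|>1$ and $f\in\H$, the discs $\{c\in\C:|T^n(f+c)(0)|\leq n\}$ have summable areas. Hence $f+c$ fails to be hypercyclic for almost every $c$.

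The negative result of \cite{bcp} for $P(D)$ does not extend to symbols of zero exponential type. The function $\phi(\lambda)=2\sum_{n\geq0}\lambda^n/\Gamma(1+3n/2)$ has order $2/3$ and $\phi(0)=2$. By the classical asymptotics of the Mittag-Leffler functions, it tends to zero in the sector $|\arg(-\lambda)|\leq\pi/8$. So $\phi(D)$ has a closed hypercyclic algebra by Theorem~\ref{yes}(b).

The lower bound in Theorem~\ref{yes}(b) has a partial converse. Suppose that $\phi$ has completely regular growth, $0\in\Delta$ and $T$ has a closed hypercyclic algebra. Then $\sup\{|\phi(\lambda)|:h(\lambda)\leq0\}\geq1$. Otherwise (\ref{bounded}) and (\ref{pow}), with $K$ the closed cone generated by $\Delta$, would give $T^nf(0)\to0$ for every $f$ in the algebra.

Our results do not classify all convolution operators. Theorem~\ref{no} assumes completely regular growth, and the cases $0\in\partial\Delta$ and $\rho=1$ are settled only in part. Two simple operators that remain undecided are the following.

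\begin{question}
Do $\tau_1-I$ and $\tau_1+\tau_{-1}$ have closed hypercyclic algebras?
\end{question}

\end{document}
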